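\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{claim}[equation]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\tensor}{{\textstyle\bigotimes}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\la}{\lambda}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\pol}[2]{\partial_{#1\to #2}}
\newcommand{\stopbox}{\hfill$\blacksquare$}

\title{Polarizing Products and a Short Proof of the\\ 5th Case of the Foulkes Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
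\maketitle

\begin{abstract}
According to the Foulkes conjecture, $\Sym^a(\Sym^b V)$ is isomorphic to a
subrepresentation of $\Sym^b(\Sym^a V)$ whenever $a\leq b$.
Cheung, Ikenmeyer, and Mkrtchyan settled the case $a=5$ with McKay's
propagation theorem and a two-week computation on a cluster.
We give a proof that needs neither.

All $b\geq 15$ are treated by hand, using only the representation theory of
$\mathfrak{sl}_2$. For this we sharpen an induction due to OpenAI that reaches
$b\geq 20$. The nine cases $6\leq b\leq 14$ are quoted from an older computer
calculation of characters by Evseev, Paget, and Wildon.
\end{abstract}

\medskip
{\noindent\footnotesize Keywords: Plethysm; Foulkes conjecture; Foulkes-Howe map;
Polarization; Chow variety\par}

\medskip
{\noindent\footnotesize MSC2020: 20C30, 05E10, 20G05\par}

\section{Introduction}
Let $V$ be a finite dimensional complex vector space, and write $\{\la\}$ for
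the irreducible $\GL(V)$-representation that belongs to a partition $\la$.
Two symmetric powers can be applied to $V$ in either order, and
Foulkes~\cite{Fou:50} predicted how the results compare.

\begin{conjecture}[Foulkes conjecture]\label{conj:foulkes}
If $1\leq a\leq b$, then every $\{\la\}$ occurs at least as often in
$\Sym^b\Sym^a V$ as in $\Sym^a\Sym^b V$.
\end{conjecture}

The case $a=2$ follows from formulas of Thrall~\cite{Thr:42}, and the case
$a=3$ is due to Dent and Siemons~\cite{DS:00}. Brion~\cite{Bri:93} proved the
conjecture for each fixed $a$ and all sufficiently large $b$.
Any single pair $(a,b)$ can be decided by comparing two characters.
Extending work of M\"uller and Neunh\"offer~\cite{MN:05}, Evseev, Paget, and
Wildon made this comparison on a computer in the following range.

\begin{theorem}[{\cite[Cor.~5.2]{EPW:14}}]\label{thm:epw}
Conjecture~\ref{conj:foulkes} holds if $a+b\leq 19$.
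\end{theorem}

Such a comparison says nothing about larger values of $b$.
To reach all $b$ one studies the Foulkes-Howe map \cite{Had:97,How:87}
\[
\Psi_{a,b}:\ \Sym^a\Sym^b V\ \hookrightarrow\ \tensor^a\tensor^b V
\ \xrightarrow{\ \sim\ }\ \tensor^b\tensor^a V\ \twoheadrightarrow\ \Sym^b\Sym^a V.
\]
It includes the symmetric tensors among all tensors, transposes the
$a\times b$ array of tensor factors, and symmetrizes. The map is equivariant,
so Conjecture~\ref{conj:foulkes} holds for $(a,b)$ whenever $\Psi_{a,b}$ is
injective.

McKay~\cite{McK:08} showed that for $b\geq a$ injectivity passes from
$\Psi_{a,b}$ to $\Psi_{a,b+1}$; see also~\cite{Ike:15}. By~\cite{MN:05} the map
$\Psi_{4,4}$ is injective, which settles $a=4$, but $\Psi_{5,5}$ is not.
Cheung, Ikenmeyer, and Mkrtchyan verified that $\Psi_{5,6}$ is injective. This
took a purpose-built algorithm and about two weeks on a cluster with up to 2000
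processors, and it gave their main theorem \cite[Thm.~5]{CIM:17}.

\begin{theorem}\label{thm:five}
For every $b\geq 5$, every $\{\la\}$ occurs at least as often in
$\Sym^b\Sym^5 V$ as in $\Sym^5\Sym^b V$.
\end{theorem}

Our aim is to prove Theorem~\ref{thm:five} without that computation and without
McKay's theorem. The closest earlier work is a preprint of
OpenAI~\cite{OAI:26a}, which proves in dual form that $\Psi_{a,b}$ is injective
for $b\geq a(a-1)$. For $a=5$ this leaves the values $15\leq b\leq 19$, which
Theorem~\ref{thm:epw} does not reach either. The following theorem, which we
prove in full, closes the gap.

\begin{theorem}\label{thm:inj}
Let $a\geq 2$. The map $\Psi_{a,b}$ is injective in each of these cases:
\begin{enumerate}
\item[(a)] $b\geq (a-1)^2$;
\item[(b)] $a$ is odd and $b=(a-1)^2-1$.
\end{enumerate}
\end{theorem}

For $a=5$, part (a) covers $b\geq 16$, part (b) covers $b=15$, and
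Theorem~\ref{thm:epw} covers $5\leq b\leq 14$. Hence Theorem~\ref{thm:five}
follows.

The induction in Section~\ref{subsec:induction} is the one
from~\cite{OAI:26a}. Its use of $\mathfrak{sl}_2$ goes back to the proof of
McKay's theorem in~\cite{Ike:15}. In~\cite{OAI:26a} derivatives are cancelled
one at a time. Part~(a) results from cancelling whole powers instead, a standard
device that also appears in the polarization lemma
of~\cite[Section~2]{OAI:26b}. Part~(b) needs a further idea, because there the
operator to be cancelled can have a kernel. To our knowledge that argument is new.

\begin{remark}
The proof of Theorem~\ref{thm:inj} uses no computer. The proof of
Theorem~\ref{thm:five} still depends on one, through the nine cases
$6\leq b\leq 14$ of Theorem~\ref{thm:epw}. These cases were published before
\cite{CIM:17} appeared, so every case of Theorem~\ref{thm:five} that was open at
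that time is proved here by hand. We do not recover the injectivity of
$\Psi_{5,6}$, nor the results of~\cite{CIM:17} on the kernels of $\Psi_{5,5}$
and $\Psi_{6,6}$.

For $a=3$, Theorem~\ref{thm:inj} alone covers all $b\geq 3$. For $a=4$,
Theorems~\ref{thm:epw} and~\ref{thm:inj} together cover all $b\geq 4$.\stopbox
\end{remark}

\subsubsection*{Organization of the paper}
Section~\ref{sec:reduction} turns Theorem~\ref{thm:inj} into a statement about
multilinear forms. Section~\ref{sec:argument} proves part~(a), and
Section~\ref{sec:sharpen} proves part~(b). Section~\ref{sec:small} describes
what exactly is taken from~\cite{EPW:14}.

\section{Reduction to multilinear forms}\label{sec:reduction}
Put $U:=V^*$. Elements of $U$ are multiplied in the symmetric algebra of $U$.

\begin{definition}
Let $a\geq1$ and $b\geq 0$. A symmetric $a$-linear form $T$ on $\Sym^b U$
\emph{vanishes on products} if $T(P,\ldots,P)=0$ for all $P=u_1\cdots u_b$ with
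$u_j\in U$. The pair $(a,b)$ is \emph{good} if $T=0$ is the only such
form.\stopbox
\end{definition}

\begin{claim}\label{cla:good}
If $(a,b)$ is good, then $\Psi_{a,b}$ is injective.
\end{claim}
\begin{proof}
A tensor in $\tensor^a\tensor^b V$ is a multilinear function of an $a\times b$
array $(u_{ij})$ of elements of $U$. It lies in $\Sym^a\Sym^b V$ exactly when it
has the form
\[
(u_{ij})\ \longmapsto\ T(u_{11}\cdots u_{1b},\ \ldots,\ u_{a1}\cdots u_{ab})
\]
for a symmetric $a$-linear form $T$ on $\Sym^b U$. The map $\Psi_{a,b}$ averages
this function over the group generated by the permutations within each column
and the permutations of the columns. On an array with constant columns,
$u_{ij}=u_j$, every term of the average equals $T(P,\ldots,P)$, where
$P=u_1\cdots u_b$. So every $T\in\ker\Psi_{a,b}$ vanishes on products.
\end{proof}

\section{The argument}\label{sec:argument}
\subsection{Overview}
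Write $a=r+1$, and let $T$ vanish on products. The $b$th powers span $\Sym^b U$.
To prove $T=0$ it therefore suffices to show that for every $z\in U$ the
polynomial
\begin{equation}\label{eq:f}
f(y_1,\ldots,y_r):=T(y_1^b,\ldots,y_r^b,z^b)
\end{equation}
is zero. Note that $f$ is symmetric in the vectors $y_1,\ldots,y_r\in U$ and
homogeneous of degree $b$ in each of them. By induction on $a$ we find a
differential operator that annihilates $f$, and then we cancel this operator.

\subsection{Polarization operators}\label{subsec:polarization}
Our polynomials depend on finitely many vector variables, each ranging over $U$.
For two distinct variables $u$ and $v$ we define
\[
\pol{u}{v}\,g:=\frac{d}{dt}\Big|_{t=0}\,g(u+tv,v,\ldots).
\]
This operator moves one unit of degree from $u$ to $v$. For example, it sends
$T(\ldots,u^b)$ to $b\,T(\ldots,u^{b-1}v)$ if the other arguments do not involve
$u$.

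\begin{lemma}\label{lem:sl2}
Let $g$ be homogeneous of degree $p$ in $u$ and of degree $q\leq p$ in $v$.
\begin{enumerate}
\item[(a)] If $0\leq k\leq p-q$ and $\pol{u}{v}^{\,k}\,g=0$, then $g=0$.
\item[(b)] We have $\pol{u}{v}^{\,p-q+1}g=0$ if and only if $\pol{v}{u}\,g=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The raising operator $\pol vu$ and the lowering operator $\pol uv$ define an
action of $\mathfrak{sl}_2$ in which $g$ has weight $n:=p-q\geq0$. The action
preserves total degree, so the polynomial ring is a direct sum of finite
dimensional irreducible modules. We may thus assume that $g$ is a nonzero vector
in one of them, with weights $h,h-2,\ldots,-h$, where $h\geq n$ and
$h\equiv n \pmod 2$. Then $\pol uv^{\,k}\,g=0$ if and only if $n-2k<-h$.
For $k\leq n$ this never happens. For $k=n+1$ it happens exactly when $h=n$,
that is, when $\pol vu\,g=0$.
\end{proof}

Let $x,y_1,\ldots,y_r$ be vector variables, and put $D_i:=\pol{y_i}{x}$.
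The $D_i$ commute with each other.

\begin{corollary}\label{cor:cancel}
Let $I\subseteq\{1,\ldots,r\}$, and let $g$ be homogeneous of degree $q$ in $x$
and of degree $p$ in each $y_i$ with $i\in I$. Let $\alpha_i\geq 0$ be integers
with $\sum_{i\in I}\alpha_i\leq p-q$.
If $\big(\prod_{i\in I}D_i^{\alpha_i}\big)g=0$, then $g=0$.
\end{corollary}
\begin{proof}
Apply the powers $D_i^{\alpha_i}$ in increasing order of $i$. Just before
$D_i^{\alpha_i}$ is applied, the degree in $y_i$ is $p$ and the degree in $x$ is
$q+\sum_{k\in I,\,k<i}\alpha_k\leq p-\alpha_i$. So each step is injective by
Lemma~\ref{lem:sl2}(a).
\end{proof}

\subsection{The induction}\label{subsec:induction}
\begin{proposition}[after \cite{OAI:26a}]\label{pro:step}
Let $b\geq r\geq 1$, and assume that $(r,b-r)$ is good. Let $T$ be a symmetric
$(r+1)$-linear form on $\Sym^bU$ that vanishes on products. Then for every
$z\in U$ the polynomial $f$ in \eqref{eq:f} satisfies
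\begin{equation}\label{eq:killed}
D_1^r\cdots D_r^r\,f=0.
\end{equation}
\end{proposition}
\begin{proof}
Put $m:=b-r$ and $Q:=u_1\cdots u_m$. For $0\leq k\leq m$ consider the polynomial
\[
H_k:=T(\underbrace{x^rQ,\ldots,x^rQ}_{r\text{ times}},\ z^{b-k}u_1\cdots u_k)
\]
in the vector variables $x,z,u_1,\ldots,u_m$.

Binary forms over $\IC$ split into linear factors, so $P:=(x^r+tz^r)Q$ is a
product of $b$ elements of $U$ for every $t\in\IC$. The coefficient of $t$ in
the identity $T(P,\ldots,P)=0$ is $(r+1)H_m$. Hence $H_m=0$.

For $1\leq k\leq m$ we have
\[
\pol{z}{u_k}H_{k-1}=(b-k+1)\,H_k .
\]
Here $H_{k-1}$ has degree $b-k+1\geq r+1$ in $z$ and degree $r$ in $u_k$.
By Lemma~\ref{lem:sl2}(a), $H_k=0$ implies $H_{k-1}=0$. Hence $H_0=0$.

This says that, for fixed $x$ and $z$, the symmetric $r$-linear form
\[
(F_1,\ldots,F_r)\ \longmapsto\ T(x^rF_1,\ldots,x^rF_r,z^b)
\]
on $\Sym^mU$ vanishes on products. It is zero because $(r,m)$ is good. Therefore
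\[
D_1^r\cdots D_r^r\,f=(b!/m!)^r\;T(x^ry_1^m,\ldots,x^ry_r^m,z^b)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}(a)]
By Claim~\ref{cla:good} it suffices to prove that
\begin{equation}\label{eq:goodrange}
(a,b)\text{ is good for all } a\geq 1 \text{ and } b\geq (a-1)^2 .
\end{equation}
We use induction on $a$. The case $a=1$ holds because products span $\Sym^bU$.
Let $a=r+1\geq 2$ and $b\geq r^2$. Then $b-r\geq (r-1)^2$, so $(r,b-r)$ is good
and Proposition~\ref{pro:step} gives \eqref{eq:killed}. Since $r^2\leq b$,
Corollary~\ref{cor:cancel} with $p=b$ and $q=0$ yields $f=0$. This holds for
every $z$, so $T=0$.
\end{proof}

\section{Sharpening the argument}\label{sec:sharpen}
Now let $r\geq 2$ and $b=r^2-1$. The reader may take $r=4$ and $b=15$, which is
the case needed for Theorem~\ref{thm:five}. The operator in \eqref{eq:killed}
has degree $b+1$, one more than Corollary~\ref{cor:cancel} allows. We show that
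in this degree the equation $D_1^{\alpha_1}\cdots D_r^{\alpha_r}f=0$ is a
\emph{linear} condition on the exponents, which allows us to change them.

\subsection{A linear condition on the exponents}
Let $f(y_1,\ldots,y_r)$ be homogeneous of degree $b$ in each $y_i$.
For $i\neq j$ put
\[
g_{ij}:=\Big(\prod_{k\neq i,j}D_k\Big)\,\pol{y_i}{y_j}f .
\]

\begin{claim}\label{cla:linear}
Let $\alpha_1,\ldots,\alpha_r$ be positive integers with sum $b+1$.
Then for each single index $j$,
\[
D_1^{\alpha_1}\cdots D_r^{\alpha_r}f=0
\quad\Longleftrightarrow\quad
\sum_{i\neq j}\alpha_i\,g_{ij}=0 .
\]
\end{claim}
\begin{proof}
The polynomial $G:=\big(\prod_{i\neq j}D_i^{\alpha_i}\big)f$ has degree $b$ in
$y_j$ and degree $b+1-\alpha_j$ in $x$. These degrees differ by
$\alpha_j-1\geq0$. By Lemma~\ref{lem:sl2}(b), the equation $D_j^{\alpha_j}G=0$
is thus equivalent to $\pol{x}{y_j}G=0$.

For $i\neq j$ we have $[\pol{x}{y_j},D_i]=\pol{y_i}{y_j}$, and this operator
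commutes with all $D_k$, $k\neq j$. Moreover $\pol{x}{y_j}f=0$, because $f$ does
not involve $x$. Hence
\[
\pol{x}{y_j}G=\Big(\prod_{k\neq j}D_k^{\alpha_k-1}\Big)\sum_{i\neq j}\alpha_i\,g_{ij}.
\]
The sum on the right has degree $r-2$ in $x$ and degree $b-1$ in each $y_k$,
$k\neq j$. The exponents in front of it add up to
\[
(b+1-\alpha_j)-(r-1)\ \leq\ (b-1)-(r-2).
\]
By Corollary~\ref{cor:cancel}, $\pol{x}{y_j}G$ vanishes if and only if the sum
does.
\end{proof}

\subsection{Changing the exponents}
For $r=4$ and $j=4$, the exponents $(4,4,4,4)$ and $(1,1,1,13)$ lead to the same
condition $g_{14}+g_{24}+g_{34}=0$. For $j=1$ they lead to
\[
g_{21}+g_{31}+g_{41}=0\qquad\text{and}\qquad g_{21}+g_{31}+13\,g_{41}=0,
\]
and these two equations force $g_{41}=0$. The same comparison works for every $r$.

\begin{proof}[Proof of Theorem~\ref{thm:inj}(b)]
Here $r=a-1\geq2$ is even, so $b=r^2-1$ is odd. Let $T$ vanish on products, fix
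$z\in U$, and let $f$ be as in \eqref{eq:f}. From $r\geq 2$ we get
$b-r\geq (r-1)^2$. So $(r,b-r)$ is good by \eqref{eq:goodrange}, and
Proposition~\ref{pro:step} gives \eqref{eq:killed}. Claim~\ref{cla:linear} with
the exponents $(r,\ldots,r)$ shows that
\begin{equation}\label{eq:sums}
\sum_{i\neq j}g_{ij}=0\qquad\text{for every } j.
\end{equation}

Now take $\alpha:=(1,\ldots,1,r^2-r+1)$, whose entries also add up to $b+1$.
By \eqref{eq:sums} and Claim~\ref{cla:linear} for $j=r$, we have
$D_1^{\alpha_1}\cdots D_r^{\alpha_r}f=0$. Claim~\ref{cla:linear} for $j=1$ then
gives $\sum_{i\neq1}\alpha_i\,g_{i1}=0$. Subtracting \eqref{eq:sums} for $j=1$
leaves $(r^2-r)\,g_{r1}=0$. Since $r-2\leq b$, Corollary~\ref{cor:cancel} removes
the operators $D_2,\ldots,D_{r-1}$ from $g_{r1}$, and we obtain
\[
\pol{y_r}{y_1}f=0 .
\]

Thus $f$ is invariant under the substitutions $y_r\mapsto y_r+ty_1$, $t\in\IC$.
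Being symmetric, it is also invariant under $y_1\mapsto y_1+ty_r$. These
substitutions generate $\SL_2(\IC)$, so $f$ is invariant under
$(y_1,y_r)\mapsto(y_r,-y_1)$. But by symmetry and homogeneity this substitution
multiplies $f$ by $(-1)^b=-1$. Hence $f=0$ for every $z$, so $T=0$, and
Claim~\ref{cla:good} finishes the proof.
\end{proof}

\section{The quoted cases}\label{sec:small}
In~\cite{EPW:14}, Theorem~\ref{thm:epw} is phrased for the permutation
characters of the symmetric group on the set partitions with $c$ blocks of size
$d$. By Schur-Weyl duality, the multiplicity of the irreducible character
$\chi^\la$ in such a character equals the multiplicity of $\{\la\}$ in
$\Sym^c\Sym^dV$ whenever $\la$ has at most $\dim V$ rows. So the two
formulations agree.

We use that theorem only for $a=5$ and $6\leq b\leq 14$, since for $b=5$ there
is nothing to prove. Every constituent of $\Sym^5\Sym^bV$ has at most five rows.
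For such $\la$, Weyl's character formula gives the multiplicity of $\{\la\}$ in
$\Sym^c\Sym^dV$ as the coefficient of $t^cX^{\la+(4,3,2,1,0)}$ in
\[
\prod_{1\leq i<j\leq 5}(X_i-X_j)\ \prod_{\gamma\in\IN^5,\ |\gamma|=d}\frac{1}{1-tX^\gamma}.
\]
The quoted input is therefore nine comparisons of integer coefficients of this
series, for $(c,d)=(5,b)$ against $(c,d)=(b,5)$. It involves no highest weight
vectors and no information about the maps $\Psi_{5,b}$. We rely on the published
verification and have not repeated it.

\end{document}
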